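\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\swapnumbers
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem*{thmA}{{\rm\ref{models}.}~Theorem}
\newtheorem*{thmB}{{\rm\ref{crepant}.}~Theorem}
\newtheorem*{thmC}{{\rm\ref{bound}.}~Theorem}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title[Borcea-Voisin quotients with many $K3$ factors]{Borcea-Voisin quotients with many $K3$ factors, their crepant resolutions and smooth Calabi-Yau models}
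\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct Calabi-Yau manifolds birational to quotients of products of several $K3$ surfaces and elliptic curves by automorphisms of order $d=2,3,4,6$. The $K3$ surfaces are arbitrary, provided that there are enough elliptic curves. Among the models fibred over the product of the $K3$ quotients, our bound is optimal for $d=3$, and optimal up to a constant factor for $d=4,6$.

We also decide when such a quotient with an elliptic factor has a crepant resolution. For $d=6$ this corrects a theorem of Burek on quotients with one $K3$ factor.
\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the Borcea-Voisin construction with an arbitrary number of $K3$ surfaces and elliptic curves. In high dimension the resulting quotients seldom have a crepant resolution. We show that very often they are nevertheless birational to Calabi-Yau manifolds.

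C.~Borcea (\cite{Bor}) and C.~Voisin (\cite{Voi}) obtained Calabi-Yau threefolds by dividing the product of a $K3$ surface and an elliptic curve by an involution. A.~Cattaneo and A.~Garbagnati (\cite{CG}) treated automorphisms of order $3$, $4$ and $6$. J.~Dillies (\cite{Dil}) studied products of two $K3$ surfaces with automorphisms of odd prime order, and found that isolated fixed points on both factors obstruct crepant resolutions. In arbitrary dimension, S.~Cynk and K.~Hulek (\cite{CH}) gave an inductive construction for $d=2,3,4$, which D.~Burek (\cite{Bur20}) took up for $d=6$.

All these quotients have the following form. Fix $d\in\{2,3,4,6\}$ and $\zeta_d=e^{2\pi i/d}$. Let $S_1,\dots,S_r$ be complex projective $K3$ surfaces and $E_1,\dots,E_m$ elliptic curves, where $n=r+m\geq2$. Each factor carries an automorphism of order $d$ which multiplies its canonical form by $\zeta_d$; on $S_i$ we call it $\gamma_i$. Put
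\[
G_{d,n}=\{(a_1,\dots,a_n)\in\ZZ_d^n\colon a_1+\dots+a_n=0\},
\]
\[
Z=(S_1\times\dots\times S_r\times E_1\times\dots\times E_m)/G_{d,n},\qquad
B=S_1/\gamma_1\times\dots\times S_r/\gamma_r .
\]
\emph{Throughout, $k$ is the number of indices $i$ for which $S_i/\gamma_i$ is singular.} For $d=2$ we have $k=0$. The surface $S_i/\gamma_i$ is singular exactly when $\gamma_i$ (for $d=3,4$) or $\gamma_i^2$ (for $d=6$) has an isolated fixed point.

The closest earlier result is the main theorem of Burek's paper \cite[Thm.~2.8]{Bur21}, which asserts that $Z$ has a crepant resolution when $r=1$. The inductive method behind it allows only one factor with isolated fixed points. We remove this restriction by passing to other birational models. A \emph{Calabi-Yau manifold} is a smooth projective variety $X$ with trivial canonical bundle and $h^{p,0}(X)=0$ for $0<p<\dim X$. It is a \emph{fibred Calabi-Yau model} of $Z$ if it is equipped with a birational map to $Z$ for which $X\dashrightarrow B$ is a morphism. Every projective crepant resolution is such a model. Our main result is the following.

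\begin{thmA}
The variety $Z$ has a fibred Calabi-Yau model in each of the following cases:
\[
d=2;\qquad d=3,\ k\leq 3m+1;\qquad d=4,\ k\leq 2m+1;\qquad d=6,\ k\leq m.
\]
The Hodge numbers of this model are the Chen-Ruan orbifold Hodge numbers of $Z$.
\end{thmA}

The case $d=2$ is due to Cynk and Hulek. For $k\geq2$ these manifolds are never resolutions of $Z$, as the next result shows.

\begin{thmB}
If $d\leq4$, then $Z$ has a crepant resolution if and only if $k\leq1$. If $d=6$ and $m\geq1$, then $Z$ has a crepant resolution if and only if $k=0$ or $r=m=1$. In these cases the resolution can be chosen projective.
\end{thmB}

In particular \cite[Thm.~2.8]{Bur21} is false for $d=6$ and $n\geq3$ whenever $\gamma_1^2$ has an isolated fixed point (see Remark \ref{error}). Theorem \ref{models} with $r=1$ supplies, for every $K3$ surface, a Calabi-Yau manifold with the orbifold Hodge numbers studied in that paper.

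One might hope that a single elliptic curve suffices for any number of $K3$ surfaces. For fibred models this is not so.

\begin{thmC}
If $Z$ has a fibred Calabi-Yau model, then $k\leq 3m+1$ for $d=3$, and $k\leq4m+1$ for $d=4,6$. In particular, for $d=3$ such a model exists if and only if $k\leq3m+1$.
\end{thmC}

We do not determine the exact bound for $d=4,6$, and Theorem \ref{bound} says nothing about models which are not fibred over $B$.

In section 2 we present $Z$ as a cyclic cover. In section 3 we resolve such covers by toric methods, treating all factors at once, and prove Theorem \ref{crepant}. The main construction is in section 4. An elliptic curve contributes a factor $\PP^1$ to the base of the cover, and elementary transformations of this $\PP^1$-bundle remove the bad branch divisors of up to three $K3$ surfaces. In section 5 we prove Theorem \ref{bound} by means of a torus action and the Knaster-Kuratowski-Mazurkiewicz lemma.

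\section{Quotients of Borcea-Voisin type}

\subsection{Local types}

We write $\frac1e(a_1,\dots,a_s)$ both for a vector and for the diagonal matrix with entries $\zeta_e^{a_j}$. The \emph{age} $|\rho|$ of a vector $\rho$ is the sum of its coordinates.

Let $(S,\gamma)$ be one of the $K3$ factors, and let $P\in S$ have a stabiliser of order $e>1$. The determinant is a faithful character of the stabiliser. So the stabiliser is generated by an element $\frac1e(a,b)$ with $a,b\geq0$ and $a+b=e-1$. Near $P$ the quotient is the toric surface given by the positive quadrant and the lattice $N_P=\ZZ^2+\ZZ\cdot\frac1e(a,b)$. The groups $\frac1e(e-1,0)$ and $\frac16(3,2)$ are generated by reflections and have smooth quotients. Three singular types remain:
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|l|l}
\text{type}&d&\text{generator}&\text{rays of the minimal resolution}&\text{ages}\\ \hline
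\mathbf T3&3,6&\frac13(1,1)&(1,0),\ \frac13(1,1),\ (0,1)&1,\ \frac23,\ 1\\
\mathbf T4&4&\frac14(2,1)&(1,0),\ \frac14(2,1),\ (0,\frac12)&1,\ \frac34,\ \frac12\\
\mathbf T6&6&\frac16(4,1)&(1,0),\ \frac16(4,1),\ \frac13(1,1),\ (0,\frac12)&1,\ \frac56,\ \frac23,\ \frac12
\end{array}
\]
Every point of $N_P$ in the quadrant is a non-negative integral combination of two adjacent vectors of the list.

\subsection{Cyclic covers}\label{covers}

By a \emph{pair} $(Y,\eta)$ we mean a normal projective variety with a non-zero rational $d$-canonical form. The product of two pairs carries the exterior product of the forms.

\begin{Def}
The \emph{height} of a prime divisor $D\subset Y$ is $d+\ord_D\eta$. The pair is \emph{standard} if $Y$ is smooth, $\dv\eta$ has simple normal crossings, and all heights are positive divisors of $d$.
\end{Def}

Products of standard pairs are standard. On each of our $n$ factors, the $d$-th power of the canonical form descends to the quotient by $\ZZ_d$ and makes it a pair. A branch divisor with ramification index $e$ has height $d/e$, and the divisor of a ray $\rho$ in the table has height $d|\rho|$. This gives the following description.
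\begin{itemize}
\item If $S/\gamma$ is smooth, it is a standard pair.
\item On the minimal resolution of $S/\gamma$ the divisor of the form has simple normal crossings, and components which meet have different heights. The heights which do not divide $d$ are $2$ for $d=3$, $3$ for $d=4$, and $4,5$ for $d=6$.
\item The quotient of an elliptic curve is a standard pair. For $d=3,4,6$ it is the line $p_1+p_2+p_3=0$ in $\PP^2$ with the form (up to a constant)
\begin{equation}\label{etaE}
\eta_E=p_1^{h_1-d}p_2^{h_2-d}p_3^{h_3-d}\,(p_1\,\dd p_2-p_2\,\dd p_1)^d,
\end{equation}
where $(h_1,h_2,h_3)=(1,1,1)$, $(1,1,2)$, $(1,2,3)$ respectively.
\end{itemize}
Let $(W,\eta)$ be the product of the $n$ quotient pairs, so that $W=B\times(\PP^1)^m$. The map $Z\to W$ is a cyclic cover of degree $d$, and its group acts faithfully on the canonical form $\omega$ of $Z$. Thus $\CC(Z)$ arises from $\CC(W)$ by extracting the $d$-th root $\omega$ of $\eta$. For a normal projective birational model $Y$ of $W$, we denote by $Z(Y)$ the normalisation of $Y$ in $\CC(Z)$. In particular $Z(W)=Z$.

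\section{Crepant resolutions}

\subsection{Toric resolution of a cyclic cover}

We need the following known lemma, a case of \cite[Thm.~2.8]{HPPS}.

\begin{Lem}\label{chimney}
Let $\Pi$ be a lattice polytope with a regular unimodular triangulation, and let $\ell$ be an integral affine function, non-negative on $\Pi$. Then $\{(x,t)\colon x\in\Pi,\ 0\leq t\leq\ell(x)\}$ has a regular unimodular triangulation.
\end{Lem}

\begin{proof}
The prisms over the simplices of $\Pi$ form a regular subdivision. Refine it to a regular triangulation which uses all lattice points. If $\ell\neq0$, a maximal simplex has two consecutive lattice points over one vertex of a unimodular simplex, and one point over each other vertex. Hence it is unimodular.
\end{proof}

For covers branched along hyperplane arrangements, resolutions of the following kind appear in \cite{SXZ}.

\begin{Pro}\label{toroidal}
Let $(Y,\eta)$ be a birational model of $(W,\eta)$. Assume that there is a standard pair $(Y',\eta')$ such that, as pairs, either
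\begin{enumerate}
\item $Y=Y'$, or
\item $d\in\{3,4\}$ and $Y=S/\gamma\times Y'$, where $(S,\gamma)$ is one of the $K3$ factors.
\end{enumerate}
Then $Z(Y)$ has a projective resolution on which $\omega$ has no zeros and no poles.
\end{Pro}

\begin{proof}
\emph{A model cone.} Let $\mathcal A$ consist of the components of $\dv\eta'$ together with one extra index of height $h$ for each divisor $h<d$ of $d$. In case (1) put $\Sigma_0=N_0=0$. In case (2) let $\Sigma_0$ be the quadrant and $N_0$ the lattice of type $\mathbf Td$. Put
\[
\Sigma=\Sigma_0\times\RR_{\geq0}^{\mathcal A},\qquad N_\Sigma=N_0\oplus\ZZ^{\mathcal A}.
\]
Let $h\colon N_\Sigma\to\ZZ$ be the linear function which is $d$ times the age on $N_0$ and the height on $\mathcal A$. Let $N=h^{-1}(d\ZZ)$. The values of $h$ on the primitive ray generators of $\Sigma$ divide $d$, so $\Pi=\Sigma\cap\{h=d\}$ is a lattice simplex.

We claim that $\Pi$ has a regular unimodular triangulation. Adding to $\mathcal A$ an index of the same height as an existing index $a$ replaces $\Pi$ by the polytope of Lemma \ref{chimney}, with $\ell$ the $a$-th coordinate. So we may assume that $\mathcal A$ contains only the extra indices. Then $\dim\Pi\leq2$, and the claim is clear, except in case (2) with $d=4$.

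In that case put $c=(0,\frac12)$, $f=\frac14(2,1)$, $g=(1,0)$, so that $c+g=2f$. Let $e_1,e_2$ be the basis vectors of heights $1,2$. The tetrahedron $\Pi$ has vertices $2c$, $g$, $4e_1$, $2e_2$ and normalised volume $8$. Perform star subdivisions, in this order, at the lattice points
\[
c+2e_1,\qquad f+e_1,\qquad 2e_1+e_2,\qquad c+e_2 .
\]
They are the midpoints of the edges $[2c,4e_1]$, $[c+2e_1,g]$, $[4e_1,2e_2]$, $[2c,2e_2]$. The number of tetrahedra becomes $2,4,6,8$. The result is regular and unimodular, which proves the claim.

\emph{Local resolutions.} Let $\widetilde Y=Y$ in case (1). In case (2) let $\widetilde Y$ be the product of $Y'$ and the minimal resolution of $S/\gamma$. To each component $D$ of $\dv\eta$ on $\widetilde Y$ we assign a vector $n_D\in\Sigma$ of the same height. A component from $Y'$ gets its own basis vector. A curve of height $1$ on the surface gets the extra basis vector of height $1$. Any other curve gets the vector of its height listed in the table.

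Near any point, $Y$ is analytically the product of a polydisc and the toric variety of a face $\sigma$ of $\Sigma$, with lattice $N_\Sigma\cap\RR\sigma$, in such a way that $D$ corresponds to $n_D$. In this chart $\eta$ is a unit times $\chi^h(\Omega\wedge\dd y)^d$. Here $\chi^h$ is the character given by $h$, $\Omega$ is the invariant form of the torus, and $\dd y$ is the volume form of the polydisc. The unit locally has a $d$-th root. Hence $Z(Y)$ is locally a disjoint union of copies of the same product with the lattice $N\cap\RR\sigma$. Our triangulation induces a unimodular triangulation of $\Pi\cap\sigma$, and so a toric resolution. The order of $\omega$ along the divisor of a vertex $v$ of this triangulation is $h(v)/d-1=0$.

\emph{Gluing.} Choose a concave piecewise linear function $\psi$ on $\Sigma$, integral on $N$, whose domains of linearity are the cones over the maximal simplices. As $\Sigma$ is simplicial, we may assume that $\psi$ vanishes on its rays. The local resolution is the normalised blow-up of the ideal of functions $\varphi$ with $v(\varphi)\geq\psi(v)$, where $v$ runs over the lattice points of $\Pi\cap\sigma$ which are not vertices of $\Pi$.

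These points $v$ can be written as $\sum y_Dn_D$, where the $y_D$ are positive integers and the divisors $D$ meet along a stratum of $\dv\eta$ on $\widetilde Y$. The valuation $v$ extends the monomial valuation with weights $y_D$ along that stratum. Therefore the local ideals are the restrictions of one algebraic ideal sheaf on $Z(Y)$. It is defined by the conditions $v(\varphi)\geq\psi(\sum y_Dn_D)$, for all strata, all weights with $\sum y_Dh(n_D)=d$, and all extensions $v$ to $\CC(Z)$. Its normalised blow-up is the required resolution.
\end{proof}

\subsection{Obstructions}

The next lemma is the Hilbert basis criterion (see \cite{DHZ}). We include a proof which does not assume the resolution to be toric.

\begin{Lem}\label{hilbert}
Let $x$ be a point of $\prod S_i\times\prod E_j$, let $G_x\subset G_{d,n}$ be its stabiliser, and let $x_1,\dots,x_s$ be local coordinates which diagonalise $G_x$. Let $N_x\supset\ZZ^s$ be the lattice with $N_x/\ZZ^s=G_x$. If $Z$ has a crepant resolution, then every $v\in N_x\cap\RR^s_{\geq0}$ is a sum of elements of $N_x\cap\RR^s_{\geq0}$ of age $1$.
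\end{Lem}

\begin{proof}
By \'etale base change, a neighbourhood of $x$ in the quotient by $G_x$ has a crepant resolution $X$. For a prime divisor $D\subset X$ let $\rho_D=\frac1d(\ord_Dx_1^d,\dots,\ord_Dx_s^d)$. Invariant monomials have integral orders, so $\rho_D\in N_x\cap\RR^s_{\geq0}$ and $|\rho_D|\in\ZZ$. The logarithmic form $\omega/(x_1\cdots x_s)$ has at most a simple pole along $D$, so $|\rho_D|\leq1$.

The monomial valuation with weights $v$ takes integral values on $\CC(X)$ and has a centre on $X$. Its value $v(D)$ on a local equation of $D$ is a non-negative integer. Factoring the functions $x_j^d$ at the centre gives $v=\sum_Dv(D)\rho_D$.
\end{proof}

\begin{Lem}\label{order2}
Let $d=6$. An elliptic factor, or a $K3$ factor with smooth quotient, has a point whose stabiliser is generated by a reflection of order $2$.
\end{Lem}

\begin{proof}
This is clear for an elliptic curve. On a $K3$ surface such points lie near any point of type $\frac16(3,2)$. Suppose that there is no point of this type. Then $\Fix(\gamma)$ and $\Fix(\gamma^2)$ both consist of curves. For an automorphism with multiplier $\zeta\neq\pm1$ which fixes only curves $C$, the holomorphic Lefschetz formula reads
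\[
1+\bar\zeta=\frac{1+\zeta}{(1-\zeta)^2}\sum_C(1-g(C)).
\]
So the sum is $-1$ for $\gamma$ and $-3$ for $\gamma^2$. Hence each of $\Fix(\gamma)$ and $\Fix(\gamma^2)\setminus\Fix(\gamma)$ contains a curve of genus at least $2$. These two curves are disjoint and have positive self-intersection, contrary to the Hodge index theorem.
\end{proof}

\begin{Thm}\label{crepant}
If $d\leq4$, then $Z$ has a crepant resolution if and only if $k\leq1$. If $d=6$ and $m\geq1$, then $Z$ has a crepant resolution if and only if $k=0$ or $r=m=1$. In these cases the resolution can be chosen projective.
\end{Thm}

\begin{proof}
If $k=0$, or if $k=1$ and $d\leq4$, apply Proposition \ref{toroidal} to $Y=W$. The threefold case $r=m=1$ is in \cite{CG}, and the $G$-Hilbert scheme gives a projective resolution by \cite{BKR}.

Let $k\geq2$. We argue as Dillies did for prime order in \cite{Dil}. Take points of singular type on two $K3$ factors and general points on all other factors. Omitting trivial coordinates, the stabiliser is generated by
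\[
\tfrac13(1,1,2,2),\qquad\tfrac14(2,1,2,3)\qquad\text{or}\qquad\tfrac16(4,1,2,5).
\]
The first group has no element of age $1$, and in the other two the only one is $\frac12(0,1,0,1)$. By Lemma \ref{hilbert} there is no crepant resolution. This argument applies to every $d$ and $m$.

It remains to consider $d=6$, $k=1$, $m\geq1$ and $n\geq3$. Let $P$ be a point of singular type on a $K3$ factor. On $E_1$ take a point with stabiliser of order $3$ if $P$ has type $\mathbf T6$, and of order $6$ if $P$ has type $\mathbf T3$. On a third factor take a point given by Lemma \ref{order2}, and elsewhere take general points. The stabiliser is generated by $\frac16(4,1,4,3)$ or $\frac16(4,4,1,3)$ respectively. After reordering the coordinates, the generator is in both cases
\[
v=\tfrac16(1,3,4,4).
\]
The non-negative lattice vectors of age $1$ are the unit vectors, $\frac16(2,0,2,2)$ and $\frac16(3,3,0,0)$. No sum of them has first coordinate $\frac16$. Again Lemma \ref{hilbert} excludes a crepant resolution.
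\end{proof}

\begin{Rem}\label{error}
1) For a concrete example take the double plane $w^2=x^6+y^6+z^6$ with $\gamma\colon x\mapsto\zeta_6x$. The two points over $(1:0:0)$ are isolated fixed points of $\gamma^2$. So with two or more elliptic curves the quotient has no crepant resolution. The same holds for the surface of \cite[\S4.1.2]{Bur21}, which has nine points of type $\mathbf T6$.

2) The step of \cite{Bur21} which fails is Proposition 2.5, quoted from \cite{Bur20}. It allows fixed points of type $\frac16(2,2,1)$, and the induction produces them. Such a point, paired with a point of the elliptic curve with stabiliser of order $3$, gives the singularity $\frac13(2,2,1,1)$. The existence theorem of \cite{Bur20} for products of elliptic curves is true: it is the case $r=0$ of Theorem \ref{crepant}.
\end{Rem}

\section{Smooth Calabi-Yau models}

\subsection{Elementary transformations}

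Let $d\in\{3,4,6\}$ and let $h_1,h_2,h_3$ be as in \eqref{etaE}. The following lemma uses the $j$-th branch point of $\PP^1$ to remove divisors of height $d-h_j$.

\begin{Lem}\label{absorb}
Let $(Y,\eta)$ be a pair such that $Y$ is smooth and $\dv\eta$ has simple normal crossings. For $j=1,2,3$ let $F_j$ be a smooth, possibly empty, union of components of $\dv\eta$ of height $d-h_j$. Assume that no two of the $F_j$ share a component, and that the heights of all other components are positive divisors of $d$. Then $(Y,\eta)\times(\PP^1,\eta_E)$ is birational over $Y$ to a standard pair $Y^+$ which has a morphism to $Y$.
\end{Lem}

\begin{proof}
Let $a_j\in H^0(\OO_Y(F_j))$ define $F_j$. Let $\PP\to Y$ be the bundle of lines in $\bigoplus_j\OO_Y(-F_j)$, with homogeneous coordinates $s_j\in H^0(\OO_\PP(1)\otimes\OO_Y(-F_j))$. Define
\[
Y^+=\{a_1s_1+a_2s_2+a_3s_3=0\}\subset\PP .
\]
Near a point of $Y$ choose coordinates $y$ in which the components of $\dv\eta$ are coordinate hyperplanes. Trivialise the bundles so that each $a_j$ is either $1$ or one of the coordinates. By symmetry it suffices to consider the chart $s_1=1$, where the equation is
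\[
a_1+a_2s_2+a_3s_3=0 .
\]
If $a_1$ is a coordinate, the equation eliminates it. If $a_1=1$, then at a point of $Y^+$ over the origin we have, say, $a_2=1$ and $s_2\neq0$, and the equation eliminates $s_2$. In both cases $Y^+$ is smooth. Moreover the divisors $\{s_j=0\}$, together with the preimages of the components of $\dv\eta$ outside $F_1+F_2+F_3$, have simple normal crossings.

The fibres of $Y^+\to Y$ are lines or planes, so $Y^+$ is connected, hence irreducible. The substitution $p_j=a_js_j$ is a birational map $Y^+\dashrightarrow Y\times\PP^1$ over $Y$.

It remains to compute the form. Write $\eta=\varphi\cdot a_1^{-h_1}a_2^{-h_2}a_3^{-h_3}(\dd y)^d$, where $\dd y$ is the coordinate volume form and $\varphi$ accounts for the other components. By adjunction, $\theta=\dd y\wedge\dd s_2/a_3$ generates the canonical bundle of $Y^+$ in our chart. We have
\[
\dd y\wedge(p_1\,\dd p_2-p_2\,\dd p_1)=a_1a_2\,\dd y\wedge\dd s_2=a_1a_2a_3\,\theta .
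\]
So the product of $\eta$ and $\eta_E$ equals
\[
\varphi\cdot\prod_{j=1}^3a_j^{-h_j}(a_js_j)^{h_j-d}a_j^{d}\cdot\theta^d
=\varphi\cdot s_1^{h_1-d}s_2^{h_2-d}s_3^{h_3-d}\,\theta^d .
\]
The $a_j$ have cancelled, and $\{s_j=0\}$ has height $h_j$, which divides $d$.
\end{proof}

\subsection{The construction}

\begin{Thm}\label{models}
The variety $Z$ has a fibred Calabi-Yau model in each of the following cases:
\[
d=2;\qquad d=3,\ k\leq 3m+1;\qquad d=4,\ k\leq 2m+1;\qquad d=6,\ k\leq m.
\]
The Hodge numbers of this model are the Chen-Ruan orbifold Hodge numbers of $Z$.
\end{Thm}

\begin{proof}
If $d\in\{3,4\}$ and $k>0$, set one singular surface $S_i/\gamma_i$ aside. Distribute the remaining singular surfaces among the $m$ elliptic curves, giving each curve at most one, two or three of them for $d=6,4,3$ respectively. For each elliptic curve apply Lemma \ref{absorb} to the product of the minimal resolutions of its surfaces, with the following divisors.
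\begin{itemize}
\item For $d=6$, $F_1$ is the union of the curves of height $5$, $F_2$ is the union of the curves of height $4$, and $F_3=\emptyset$.
\item For $d=4$, $F_j$ is the preimage of the curves of height $3$ on the $j$-th surface ($j=1,2$), and $F_3=\emptyset$.
\item For $d=3$, $F_j$ is the preimage of the curves of height $2$ on the $j$-th surface ($j=1,2,3$).
\end{itemize}
If there is no $j$-th surface, we take $F_j=\emptyset$ in the last two cases. The hypotheses of the lemma hold by section \ref{covers}.

Let $Y$ be the product of the resulting standard pairs and of all the factors of $W$ not used so far. It is birational to $W$, has a morphism to $B$, and satisfies the hypothesis of Proposition \ref{toroidal}. We obtain a smooth projective variety $X\to Z(Y)\to Y\to B$, birational to $Z$, with trivial canonical bundle.

The holomorphic forms on $X$ are the $G_{d,n}$-invariant holomorphic forms on $\prod S_i\times\prod E_j$. The forms on this product have a basis of eigenvectors, namely the products of the canonical forms of subsets of the factors. Only the empty subset and the full subset give invariants. Hence $X$ is a Calabi-Yau manifold.

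Finally, $X$ and $Z$ are $K$-equivalent, since $\omega$ trivialises both canonical bundles. By Yasuda's theorem (\cite{Yas}), $K$-equivalent complete varieties with Gorenstein quotient singularities have the same orbifold Hodge numbers.
\end{proof}

\begin{Rem}
The generating function of \cite[Thm.~3.8]{Bur21} is derived from the orbifold cohomology of $Z$. It therefore computes the Hodge numbers of all the manifolds of Theorem \ref{models}.
\end{Rem}

\section{A bound for the number of singular factors}

In this section $X$ is a fibred Calabi-Yau model of $Z$, and $k\geq2$. If $m=0$, then $Z\to B$ is finite and $X$ is a crepant resolution, which was excluded in the proof of Theorem \ref{crepant}. So $m\geq1$. Passing to a general fibre over the product of the smooth surfaces $S_i/\gamma_i$, we may assume that $r=k$. Put $A=E_1\times\dots\times E_m$.

\subsection{A torus action}

Choose a point $P_i\in S_i$ of singular type, with stabiliser $H_i$. Let $H_i$ act on $\CC^2$, with coordinates $u_i,w_i$, as in the table. Put
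\[
G_0=G_{d,n}\cap\Big(\prod H_i\times\ZZ_d^m\Big),\qquad Z_0=(\CC^{2k}\times A)/G_0,\qquad U=\prod\CC^2/H_i .
\]
The torus $\TT=(\CC^*)^{2k}$ acts on $Z_0\to U$. Let $\omega_0=\dd u_1\wedge\dd w_1\wedge\dots\wedge\dd u_k\wedge\dd w_k\wedge\omega_A$.

\begin{Lem}
There is a smooth variety $X_0$ with a $\TT$-action, projective over $U$ and equivariantly birational to $Z_0$ over $U$, on which $\omega_0$ has no zeros and no poles.
\end{Lem}

\begin{proof}
Eigen-coordinates at $P_i$ give an equivariant \'etale map to $\CC^2$ from an $H_i$-stable affine neighbourhood $S_i^\circ$. Let $B^\circ$ be a small neighbourhood of $(P_1,\dots,P_k)$ in $\prod S_i^\circ/H_i$. It is \'etale over both $B$ and $U$, and $Z\times_BB^\circ=Z_0\times_UB^\circ$.

Let $\widetilde Z_0\to Z_0$ be a projective crepant morphism from a terminal variety (\cite[Cor.~1.4.3]{BCHM}). Then $\widetilde Z_0\times_UB^\circ$ and $X\times_BB^\circ$ are birational minimal models over $B^\circ$. So they are isomorphic in codimension one (\cite[Thm.~3.52]{KM}). The exceptional divisors of $\widetilde Z_0$ are given by monomial valuations along components of fixed loci of elements of $G_0$ (\cite{IR}). Each such component is the product of a coordinate subspace and a subvariety of $A$. Hence these valuations are $\TT$-invariant and, for small $B^\circ$, the divisors stay irreducible after base change.

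Let $L$ be an ample divisor on $X$. We have $\operatorname{Pic}(\prod S_i\times A)=\operatorname{Pic}(\prod S_i)\oplus\operatorname{Pic}(A)$, and a divisor on $\prod S_i$ can be moved off any finite set. So after replacing $L$ by a multiple and shrinking $B^\circ$, the transform of $L$ is linearly equivalent to the pull-back of a divisor $L_0$ on $\widetilde Z_0$ whose components are exceptional or come from $A$. The $\CC[U]$-algebra $R=\bigoplus_{j\geq0}H^0(\widetilde Z_0,jL_0)$ is then $\TT$-stable.

By flat base change, the pull-back of $R$ to $B^\circ$ is the section algebra of $L$ over $B^\circ$. The image of $B^\circ$ in $U$ is a neighbourhood of the origin, so its $\TT$-translates cover $U$. By descent $R$ is finitely generated, and $X_0=\operatorname{Proj}R$ satisfies $X_0\times_UB^\circ\simeq X\times_BB^\circ$. The required properties hold over the image of $B^\circ$, and hence, by translation, everywhere.
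\end{proof}

For a prime divisor $D\subset X_0$ put
\[
\rho_D=\tfrac1d\big(\ord_Du_i^d,\ \ord_Dw_i^d\big)_{i=1,\dots,k}\in\prod N_{P_i}\cap\RR^{2k}_{\geq0},
\qquad b_D=|\rho_D|,\qquad\Theta=\sum_Db_DD .
\]
The pair $(X_0,\Theta)$ is crepant birational to the quotient of the normal crossing pair $(\CC^{2k}\times A,\ \{\prod u_iw_i=0\})$. So it is log canonical (\cite[Prop.~5.20]{KM}), and $b_D\leq1$. If $b_D=1$, then $D$ comes from a log canonical place of the normal crossing pair. In that case $\ord_D$ is the monomial valuation in the $u_i,w_i$ with weights $\rho_D$, and it is trivial on $\CC(A)$.

Put $b=\frac23$ for $d=3$, and $b=\frac12$ for $d=4,6$. By the table, each non-zero block of $\rho_D$ has age at least $b$. Thus if $0<b_D<1$, exactly one block is non-zero. If it is the $i$-th block, we say that $D$ \emph{belongs to} $i$.

\subsection{Mobile divisors}

Let $\Delta=\{\xi\in\RR^k_{\geq0}\colon\sum\xi_i=1\}$. For $\xi\in\Delta$ let $v_\xi$ be the monomial valuation, trivial on $\CC(A)$, with $v_\xi(u_i)=v_\xi(w_i)=\xi_i$. Its centre $c_\xi$ on $X_0$ is a closed irreducible $\TT$-stable subvariety. Factoring $u_i^d$ and $w_i^d$ at $c_\xi$ gives
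\begin{equation}\label{xi}
(\xi_1,\xi_1,\dots,\xi_k,\xi_k)=\sum_Dv_\xi(D)\,\rho_D .
\end{equation}
Here and below $D$ runs over the components of $\Theta$.

For a non-zero ideal sheaf $\mathcal I$ on $X_0$, the function $\xi\mapsto v_\xi(\mathcal I)$ is continuous. Indeed, for large $l$ it equals $\min_jv_\xi(s_j')-\min_jv_\xi(s_j)$, where $s_j'$ and $s_j$ are finitely many rational functions which generate $\mathcal I(l)$ and $\OO(l)$ respectively.

The image of $c_\xi$ in $U$ contains the origin. By Borel's fixed point theorem, $c_\xi$ contains a $\TT$-fixed point $x$. Choose semi-invariant local parameters $t_1,\dots,t_{2k+m}$ at $x$, with weights $\alpha_a\in\ZZ^{2k}$. Every $\TT$-stable effective divisor has a semi-invariant equation at $x$. All monomials in the Taylor series of a semi-invariant function have the same weight. Consequently the $\alpha_a$ span $\RR^{2k}$, and near $x$
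\[
c_\xi=\{t_a=0\colon a\in I\},\qquad\text{where } I=\{a\colon v_\xi(t_a)>0\}.
\]
As $\omega_0$ does not vanish at $x$, we have $\sum\alpha_a=(1,\dots,1)$. Together with \eqref{xi} this gives
\begin{equation}\label{sum}
\sum_av_\xi(t_a)=2=\sum_Db_D\,v_\xi(D).
\end{equation}

\begin{Def}
A component $D$ of $\Theta$ is \emph{mobile at} $\xi$ if $c_\xi\subset D$ and there is a $\TT$-invariant rational function whose divisor of poles equals $D$ near the generic point of $c_\xi$.
\end{Def}

Invariant functions lie in $\CC(A)$, so a mobile divisor has $b_D<1$. It thus belongs to some $i$, and then $\xi_i>0$ by \eqref{xi}.

\begin{Lem}\label{few}
At most $2m/b$ divisors are mobile at a given $\xi$.
\end{Lem}

\begin{proof}
The space $M=\{z\in\RR^{2k+m}\colon\sum z_a\alpha_a=0\}$ has dimension $m$. The linear functions $z_a$, $a\in I$, on $M$ satisfy the relation $\sum_{a\in I}v_\xi(t_a)z_a=0$, whose coefficients are positive. So they positively span a vector space of dimension at most $m$. By Steinitz's theorem (\cite{Ste}), every positively spanning set of an $s$-dimensional space contains one with at most $2s$ elements. Hence there is $J\subset I$ with $|J|\leq2m$ such that
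\begin{equation}\label{steinitz}
z\in M,\quad z_a\geq0\ \text{ for all } a\in J\quad\Longrightarrow\quad z_a=0\ \text{ for all } a\in I .
\end{equation}
Let $\Lambda=\{t_a=0\colon a\in J\}$ near $x$. It is smooth and contains $c_\xi$.

We claim that every mobile divisor $D$ contains $\Lambda$. Write the invariant function of the definition as $g'/g$, with $g,g'\in\OO_{X_0,x}$ coprime and semi-invariant of the same weight. The only component of $\{g=0\}$ which contains $c_\xi$ is $D$. So if $\Lambda\not\subset D$, then $g$ does not vanish on $\Lambda$, and its Taylor series contains a monomial $t^p$ with $p_a=0$ for $a\in J$. By \eqref{steinitz}, every monomial $t^q$ of the same weight has $q_a=p_a$ for $a\in I$. Thus $\prod_{a\in I}t_a^{p_a}$ divides both $g$ and $g'$, which forces $p_a=0$ for $a\in I$. But then $g$ does not vanish on $c_\xi$, a contradiction.

Since $(X_0,\Theta)$ is log canonical, we conclude that
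\[
\sum_{D\text{ mobile}}b_D\leq\operatorname{mult}_\Lambda\Theta\leq\operatorname{codim}\Lambda\leq2m .\qedhere
\]
\end{proof}

\begin{Lem}\label{many}
Put $\nu(\xi)=\sum_D(1-b_D)v_\xi(D)$. Then the sum of $v_\xi(D)$ over the divisors mobile at $\xi$ is at least $\nu(\xi)$. The continuous function $\nu\geq0$ has only finitely many zeros on $\Delta$.
\end{Lem}

\begin{proof}
Let $D\supset c_\xi$ be not mobile. Let $g$ be its semi-invariant equation at $x$, and $t^p$ a monomial in the Taylor series of $g$. The invariant function $t^p/g$ has no pole along $D$. So $D$ is one of the hyperplanes $\{t_a=0\}$ near $x$. By \eqref{sum}, the sum of $v_\xi(D)$ over the non-mobile divisors is therefore at most $\sum b_Dv_\xi(D)$. This is the first assertion.

Suppose that $\nu(\xi)=0$. All components $D\supset c_\xi$ then have $b_D=1$, so they are not mobile and are coordinate hyperplanes $\{t_{a(D)}=0\}$. Thus $\langle\rho_D,\alpha_a\rangle=\ord_Dt_a$ equals $1$ for $a=a(D)$ and $0$ otherwise. Let $V$ be the real span of these $\rho_D$, and let
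\[
N'=\Big\{\rho\in\prod N_{P_i}\colon|\rho|\in\ZZ\Big\}.
\]
For $\rho\in N'$ the element $\exp(2\pi i\rho)\in\TT$ lies in $G_0$ and acts trivially on $X_0$. So the $\alpha_a$ are integral on $N'$. It follows that every element of $V\cap N'$ is an integral combination of the $\rho_D$.

Let $\mathbf u_i,\mathbf w_i$ be the standard basis of $\RR^{2k}$. By the table, a vector $\rho_D$ of age $1$ is either some $\mathbf u_i$, or $\frac1{|K|}\sum_{i\in K}\mathbf w_i$ for a set $K$ of one or two indices. Hence all elements of $V\cap N'$ have integral $\mathbf u$-coordinates. By \eqref{xi}, the sets $K$ which occur lie in the support of $\xi$, and $\mathbf u_i\in V$ for every $i$ in this support.

Let $f_i$ be the vector in the $i$-th block equal to $\frac13(1,1)$ if $d=3,6$, and to $\frac14(2,1)$ if $d=4$. Then $f_K=\sum_{i\in K}f_i$ lies in $V$ for every $K$ which occurs. Suppose that two different sets $K,K'$ occur, with $|K|\leq|K'|$. The lattice vector $f_{K'}-\frac{|K'|}{|K|}f_K$ has age $0$, so it lies in $V\cap N'$. Its $\mathbf u_i$-coordinate is not integral for $i\in K'\setminus K$, a contradiction. So only one set $K$ occurs. By \eqref{xi}, $\xi$ is then a vertex of $\Delta$ or the midpoint of an edge.
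\end{proof}

\subsection{The bound}

We use the Knaster-Kuratowski-Mazurkiewicz lemma (\cite{KKM}) in the following form: if closed sets $C_1,\dots,C_k$ cover $\Delta$ and $C_i\subset\{\xi_i>0\}$ for all $i$, then they have a common point.

\begin{Thm}\label{bound}
If $Z$ has a fibred Calabi-Yau model, then $k\leq 3m+1$ for $d=3$, and $k\leq4m+1$ for $d=4,6$. In particular, for $d=3$ such a model exists if and only if $k\leq3m+1$.
\end{Thm}

\begin{proof}
We may assume that $k\geq2$. Choose pairwise disjoint small closed balls in $\Delta$ around the zeros of $\nu$. Assign each ball to one index $i$ such that $\xi_i>0$ on it. By Lemma \ref{many} and compactness there is $\varepsilon>0$ such that the sets
\[
Q_D=\{\xi\in\Delta\colon D\text{ is mobile at }\xi\text{ and }v_\xi(D)\geq\varepsilon\}
\]
cover the complement of the balls.

Each $Q_D$ is closed. Indeed, let $\xi$ lie in its closure. Then $v_\xi(D)\geq\varepsilon$, so $c_\xi\subset D$. For $\xi'\in Q_D$ close to $\xi$, the valuation $v_{\xi'}$ is positive on the ideal of $c_\xi$, so $c_{\xi'}\subset c_\xi$. A function whose divisor of poles is $D$ near the generic point of $c_{\xi'}$ then has the same property near the generic point of $c_\xi$.

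Let $C_i$ be the union of the balls assigned to $i$ and of the sets $Q_D$ for which $D$ belongs to $i$. These closed sets cover $\Delta$, and $C_i\subset\{\xi_i>0\}$. So they have a common point $\xi$. It lies in at most one ball. Hence at least $k-1$ divisors, belonging to different indices, are mobile at $\xi$. Lemma \ref{few} gives $k-1\leq2m/b$, which is the stated bound. The last assertion follows from Theorem \ref{models}.
\end{proof}

\begin{thebibliography}{BCHM10}

\bibitem[BCHM10]{BCHM} C.~Birkar, P.~Cascini, C.~Hacon, J.~McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. 23 (2010).

\bibitem[BKR01]{BKR} T.~Bridgeland, A.~King, M.~Reid, \emph{The McKay correspondence as an equivalence of derived categories}, J. Amer. Math. Soc. 14 (2001).

\bibitem[Bor97]{Bor} C.~Borcea, \emph{$K3$ surfaces with involution and mirror pairs of Calabi-Yau manifolds}, in: Mirror Symmetry II, AMS/IP Stud. Adv. Math. 1, 1997.

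\bibitem[Bur20]{Bur20} D.~Burek, \emph{Higher dimensional Calabi-Yau manifolds of Kummer type}, Math. Nachr. 293 (2020); arXiv:1810.11084.

\bibitem[Bur21]{Bur21} D.~Burek, \emph{Higher dimensional analogon of Borcea-Voisin Calabi-Yau manifolds, their Hodge numbers and $L$-functions}, arXiv:2107.04104.

\bibitem[CG16]{CG} A.~Cattaneo, A.~Garbagnati, \emph{Calabi-Yau 3-folds of Borcea-Voisin type and elliptic fibrations}, Tohoku Math. J. 68 (2016).

\bibitem[CH07]{CH} S.~Cynk, K.~Hulek, \emph{Higher-dimensional modular Calabi-Yau manifolds}, Canad. Math. Bull. 50 (2007).

\bibitem[DHZ06]{DHZ} D.~Dais, M.~Henk, G.~Ziegler, \emph{On the existence of crepant resolutions of Gorenstein abelian quotient singularities in dimensions $\geq4$}, Contemp. Math. 423 (2006).

\bibitem[Dil12]{Dil} J.~Dillies, \emph{Generalized Borcea-Voisin construction}, Lett. Math. Phys. 100 (2012).

\bibitem[HPPS21]{HPPS} C.~Haase, A.~Paffenholz, L.~Piechnik, F.~Santos, \emph{Existence of unimodular triangulations -- positive results}, Mem. Amer. Math. Soc. 270 (2021).

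\bibitem[IR96]{IR} Y.~Ito, M.~Reid, \emph{The McKay correspondence for finite subgroups of $\mathrm{SL}(3,\CC)$}, in: Higher-dimensional complex varieties (Trento, 1994), de Gruyter, 1996.

\bibitem[KKM29]{KKM} B.~Knaster, C.~Kuratowski, S.~Mazurkiewicz, \emph{Ein Beweis des Fixpunktsatzes f\"ur $n$-dimensionale Simplexe}, Fund. Math. 14 (1929).

\bibitem[KM98]{KM} J.~Koll\'ar, S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem[Ste16]{Ste} E.~Steinitz, \emph{Bedingt konvergente Reihen und konvexe Systeme}, J. Reine Angew. Math. 146 (1916).

\bibitem[SXZ13]{SXZ} M.~Sheng, J.~Xu, K.~Zuo, \emph{Maximal families of Calabi-Yau manifolds with minimal length Yukawa coupling}, Commun. Math. Stat. 1 (2013).

\bibitem[Voi93]{Voi} C.~Voisin, \emph{Miroirs et involutions sur les surfaces $K3$}, Ast\'erisque 218 (1993).

\bibitem[Yas04]{Yas} T.~Yasuda, \emph{Twisted jets, motivic measures and orbifold cohomology}, Compos. Math. 140 (2004).

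\end{thebibliography}
\end{document}
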